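\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\ran}{ran}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}

\title[Dominated convergence of semigroups]{Dominated convergence of operator semigroups without symmetry or sectoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Accretive operators, Semigroup convergence, Gibbs semigroups, Schatten classes, Profile decomposition}
\subjclass[2020]{Primary: 47D06; Secondary: 47B10, 47B44}

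\begin{document}

\begin{abstract}
Mugnolo and Nittka proved that strongly convergent self-adjoint semigroups converge in trace norm, even as operators into more regular spaces, if their forms have a suitable common lower bound. We show that a lower bound on the real parts suffices. The generators need not be symmetric or sectorial, and weak convergence of a single resolvent is enough. Even this convergence can be dropped: along a subsequence, the semigroups are always asymptotic to an orthogonal sum of limit semigroups multiplied by oscillating phases. We find the optimal range of Schatten and regularity exponents and, for elliptic limits, the optimal rate. Applications concern diffusion with a large drift and Robin and Dirichlet-to-Neumann operators with complex coefficients.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Hale Trotter and Tosio Kato, strong convergence of resolvents implies strong convergence of contraction semigroups. To pass to the limit in traces or eigenvalues one needs more. Valentin Zagrebnov~\cite{Zag80} obtained trace norm convergence for self-adjoint operators $A_n$ lying above a fixed operator $B$ such that $(e^{-tB})$ is a Gibbs semigroup, i.e., is of trace class for all $t>0$. Delio Mugnolo and Robin Nittka~\cite{MN} transferred this to the $j$-elliptic forms of Wolfgang Arendt and Tom ter Elst~\cite{AE} and added a gain of regularity. Their main result~\cite[Cor.~3.8]{MN} deals with Mosco convergent symmetric forms. It rests on~\cite[Thm.~3.5]{MN}, which requires self-adjointness, and on~\cite[Thm.~3.7]{MN}, which requires a common sector.

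Several related facts are known without symmetry. Vincent Cachia and Zagrebnov~\cite{CZ} proved trace norm convergence of the Trotter formula for m-sectorial operators, assuming that one of the real parts generates a Gibbs semigroup. Lyonell Boulton~\cite{Bou} studied perturbations of a fixed, possibly non-sectorial Gibbs generator. Ralph Chill and ter Elst~\cite{CE} compared weak and strong convergence of analytic semigroups. Hendrik Vogt and J\"urgen Voigt~\cite{VV} obtained norm resolvent convergence for sectorial forms converging from above when $j$ is compact, and Mosco-type convergence of non-symmetric forms is treated by Jonas T\"olle~\cite{Tol}. If the operators share a sector, a contour integral leads from resolvents to semigroups and also provides smoothing. Our aim is to dispense with any control of the imaginary parts, so that this tool is not available.

In Section~2 we prove estimates that are uniform over all m-accretive operators whose real part lies above $B$. The least expected one is Proposition~\ref{prop:smooth}. It shows that the Gibbs property of $B$ alone makes the semigroups map boundedly into the form domain of $B$, although they need not be differentiable.

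Section~3 contains the convergence results. The class of operators under consideration is invariant under $A\mapsto A+i\tau$, $\tau\in\R$, and this turns out to be the only obstruction to compactness. For Gibbs semigroups our results can be put as follows.
\begin{quotation}
Let the real parts of m-accretive operators $A_n$ lie above $B$, where $(e^{-tB})$ is a Gibbs semigroup. Along a subsequence, $e^{-tA_n}$ is asymptotic to an orthogonal sum $\sum_k e^{it\tau_n^k}e^{-tG_k}$ in every Schatten class, even as operators into $D(B^{\theta/2})$ for $\theta<1$. If one resolvent of $A_n$ converges weakly to that of a densely defined operator $A$, then $e^{-tA_n}\to e^{-tA}$ in all these classes.
\end{quotation}
The precise statements, Theorem~\ref{thm:main} and Corollary~\ref{cor:dom}, allow any $B$ with compact resolvent and also treat the endpoint $\theta=1$. Proposition~\ref{prop:sharp} shows that their ranges of exponents cannot be enlarged. For the operator norm, domination can be replaced by a condition on the resolvents which is necessary and sufficient (Theorem~\ref{thm:profile}). If only the limit is elliptic, the error in Schatten norm is still linear in the difference of the resolvents (Theorem~\ref{thm:rate}).

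In Section~4 we compute the decomposition for large skew-adjoint perturbations. This refines the relaxation enhancement theorem of Peter Constantin, Alexander Kiselev, Lenya Ryzhik and Andrej Zlato\v s~\cite{CKRZ}. We then consider Robin and Dirichlet-to-Neumann operators whose complex coefficients are not uniformly bounded.

\section{Accretive operators with a common lower bound}

Throughout, $H$ is a separable, infinite dimensional complex Hilbert space. We write $s_1(X)\ge s_2(X)\ge\dots$ for the singular values of $X$, and $\cL_p$, $0<p\le\infty$, for the Schatten classes, with (quasi-)norm $\|X\|_p=\|(s_k(X))\|_{\ell^p}$. Here $\cL_\infty$ consists of the compact operators. Recall that $s_{k+l-1}(X+Y)\le s_k(X)+s_l(Y)$; see~\cite{Sim} for this and other standard facts.

We call a set of operators \emph{precompact} if it is a relatively compact subset of $\cL_\infty(H)$. Let $(Q_N)$ be any sequence of orthogonal projections of finite rank increasing to $I$. Then a bounded set $\mathcal X\subset\cL(H)$ is precompact if and only if
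\begin{equation}\label{eq:precompact}
\lim_{N\to\infty}\sup_{X\in\mathcal X}\bigl(\|X(I-Q_N)\|+\|(I-Q_N)X\|\bigr)=0 .
\end{equation}
Weak convergence of operators always refers to the weak operator topology. In a precompact set it implies norm convergence.

We fix a self-adjoint operator $B\ge 1$ on $H$ with compact resolvent, eigenvalues $\lambda_1\le\lambda_2\le\dots$ and orthonormal eigenvectors $e_1,e_2,\dots$. We equip $V_\theta:=D(B^{\theta/2})$ with the norm $\|B^{\theta/2}x\|$, write $V:=V_1$, and let $\|x\|_V:=\infty$ for $x\notin V$. Finally, we put
\[
\beta:=\liminf_{k\to\infty}\frac{\lambda_k}{\log k}\in[0,\infty].
\]
The semigroup $(e^{-tB})$ is Gibbs if and only if $\beta=\infty$.

Since limits may fail to be densely defined, we admit degenerate semigroups, cf.~\cite{Are,CE}.

\begin{defi}
Let $\cA$ be the class of operators $A$ acting in some closed subspace $H_A$ of $H$ such that $A-1$ is m-accretive in $H_A$. With the orthogonal projection $P_A$ onto $H_A$ we define
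\[
T_A(t):=e^{-tA}P_A,\qquad R_A(\tau):=(A+i\tau)^{-1}P_A=\int_0^\infty e^{-i\tau t}T_A(t)\,dt
\]
for $t\ge0$ and $\tau\in\R$, and $R_A:=R_A(0)$. We write $A\succeq B$ if $A\in\cA$ and
\[
\Real(Ax|x)\ge\|x\|_V^2\qquad\text{for all }x\in D(A).
\]
\end{defi}

We have $\|T_A(t)\|\le e^{-t}$, $\|R_A(\tau)\|\le1$ and $\ker R_A(\tau)=H_A^\perp$. The class $\cA$ is invariant under taking adjoints in $H_A$. Both $\cA$ and the relation $A\succeq B$ are invariant under $A\mapsto A+i\tau$. The resolvent identity gives
\begin{equation}\label{eq:resid}
\|R_A(\sigma)x\|\le(1+|\sigma-\tau|)\|R_A(\tau)x\|,\qquad
|\sigma-\tau|\,\|R_A(\tau)R_A(\sigma)\|\le 2 .
\end{equation}

\begin{rem}\label{rem:forms}
The lower bound $1$ is a normalisation, achieved by adding the same constant to all operators. If $A$ is associated with a $j$-elliptic form $a$ such that $\Real a(u,u)\ge\|j(u)\|_V^2$ on its form domain, then $A\succeq B$. For symmetric forms this is the ordering used in~\cite{MN}.
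\end{rem}

\begin{lemma}\label{lem:closed}
If $A_n\in\cA$ and $R_{A_n}\to R$ weakly, then $R=R_A$ for some $A\in\cA$. If $A_n\succeq B$ for all $n$, then $A\succeq B$. Moreover, the set $\{R_A:A\succeq B\}$ is precompact.
\end{lemma}

\begin{proof}
By weak lower semicontinuity, $\Real(x|Rx)\ge\|Rx\|^2$ for all $x\in H$. In particular $R+R^*\ge0$, which implies $\ker R=\ker R^*$. Hence $H_A:=\overline{\ran R}=(\ker R)^\perp$. The operator $A:=(R|_{H_A})^{-1}$ maps onto $H_A$ and $A-1$ is accretive, so $A\in\cA$. The relation $A\succeq B$ is equivalent to
\begin{equation}\label{eq:Rdom}
\Real(x|R_Ax)\ge\|R_Ax\|_V^2\qquad\text{for all }x\in H,
\end{equation}
and this too passes to weak limits. Finally, \eqref{eq:Rdom} yields $\|R_Ax\|_V\le\|B^{-1/2}x\|$. If $Q_N$ projects onto the span of $e_1,\dots,e_N$, both norms in~\eqref{eq:precompact} are therefore at most $\lambda_{N+1}^{-1/2}$.
\end{proof}

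The next lemma comes from the usual proof of the Trotter--Kato theorem~\cite[Thm.~IX.2.16]{Kat}.

\begin{lemma}\label{lem:TK}
Let $A,\tilde A\in\cA$, $\eps:=\|R_{\tilde A}-R_A\|$ and $D(t):=T_{\tilde A}(t)-T_A(t)$. Then $\|D(t)R_A^2\|\le2\eps$ and $\|R_A^2D(t)\|\le2\eps$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We abbreviate the resolvents and semigroups by $R,\tilde R,T,\tilde T$. The function $s\mapsto\tilde R\tilde T(t-s)T(s)Rx$ has derivative $\tilde T(t-s)(R-\tilde R)T(s)x$. Hence $\|\tilde RD(t)R\|\le te^{-t}\eps$. Now
\[
D(t)R^2=\tilde T(t)(R-\tilde R)R+\tilde RD(t)R+(\tilde R-R)T(t)R
\]
has norm at most $(2+t)e^{-t}\eps\le2\eps$. The second estimate follows by taking adjoints.
\end{proof}

The following inequality replaces the contour integral. The use of Plancherel's theorem for powers of the resolvent is familiar from the characterisation of norm continuous semigroups on Hilbert spaces~\cite{You,EE}.

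\begin{lemma}\label{lem:key}
Let $A\in\cA$, let $Q$ be an orthogonal projection of rank $m$, and let $\eta\ge\sup_\tau\|R_A(\tau)(I-Q)\|$. Then
\[
\|T_A(t)x\|\le\Bigl(\frac{3}{2t^3}\Bigr)^{1/2}\Bigl(\eta\|x\|+\sqrt m\,\sup_{\tau\in\R}\|R_A(\tau)x\|\Bigr)
\]
for all $x\in H$ and $t>0$.
\end{lemma}

\begin{proof}
We omit the index $A$. The functions $R(\cdot)y$ and $R(\cdot)^2x$ are the Fourier transforms of $T(s)y$ and $sT(s)x$, extended by zero to $s<0$. Since $\|T(s)x\|$ is non-increasing, Plancherel's theorem gives
\[
\frac1{2\pi}\int_\R\|R(\tau)y\|^2\,d\tau\le\frac{\|y\|^2}{2},\qquad
\frac1{2\pi}\int_\R\|R(\tau)^2x\|^2\,d\tau\ge\frac{t^3}{3}\|T(t)x\|^2 .
\]
Let $f_1,\dots,f_m$ be an orthonormal basis of $\ran Q$. Inserting $(I-Q)+Q$ between the two resolvents, we find
\[
\|R(\tau)^2x\|\le\eta\|R(\tau)x\|+\Bigl(\sum_{l=1}^m\|R(\tau)f_l\|^2\Bigr)^{1/2}\sup_{\sigma\in\R}\|R(\sigma)x\| .
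\]
It remains to take norms in $L^2(\R,d\tau/2\pi)$.
\end{proof}

\begin{prop}\label{prop:tight}
For a family $\mathcal F\subset\cA$ the following are equivalent.
\begin{enumerate}[(a)]
\item The set $\{R_A(\tau):A\in\mathcal F,\ \tau\in\R\}$ is precompact.
\item For every $t_0>0$ the set $\{T_A(t):A\in\mathcal F,\ t\ge t_0\}$ is precompact.
\item For every $t>0$ the set $\{T_A(t):A\in\mathcal F\}$ is precompact.
\end{enumerate}
In this case we call $\mathcal F$ \emph{tight}. The family $\{A:A\succeq B\}$ is tight.
\end{prop}

\begin{proof}
Assume (a) and let $\eta>0$. Choose $Q$, of rank $m$ say, such that the hypothesis of Lemma~\ref{lem:key} holds for all $A\in\mathcal F$. For $t\ge t_0$ the lemma gives
\[
\|T_A(t)(I-Q_N)\|\le\Bigl(\frac{3}{2t_0^3}\Bigr)^{1/2}\Bigl(\eta+\sqrt m\,\sup_\tau\|R_A(\tau)(I-Q_N)\|\Bigr).
\]
Letting $N\to\infty$ and then $\eta\to0$, we see that the left hand side tends to zero uniformly. The adjoint family also satisfies (a), so (b) follows from~\eqref{eq:precompact}.

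Clearly (b) implies (c). The operator $R_A(\tau)$ differs from
\[
e^{-i\tau\delta}T_A(\delta)R_A(\tau)=e^{-i\tau\delta}R_A(\tau)T_A(\delta)
\]
by at most $\delta$ in norm, so (c) implies (a) by~\eqref{eq:precompact}. The last assertion follows from Lemma~\ref{lem:closed}, since $R_A(\tau)=R_{A+i\tau}$.
\end{proof}

For collective compactness in the case of a single semigroup, see~\cite{DK}. We turn to singular values. The next proof is the classical estimate for the contraction of volumes, cf.~\cite[Ch.~V]{Tem}. For the Gibbs property of m-sectorial operators, see~\cite{CZ}.

\begin{prop}\label{prop:sing}
If $A\succeq B$, then $s_k(T_A(t))\le e^{-t\bar\lambda_k}$ for all $t>0$ and $k\in\mathbb N$, where $\bar\lambda_k:=(\lambda_1+\dots+\lambda_k)/k$.
\end{prop}

\begin{proof}
For $x_1,\dots,x_k\in D(A)$ let $g(t)$ be the Gram determinant of the vectors $u_l(t):=T_A(t)x_l$. This is a non-negative $C^1$-function. We claim that $g'(t)\le-2k\bar\lambda_k\,g(t)$ for $t>0$. At a zero of $g$ both sides vanish. If $g(t)>0$, we may assume that the $u_l(t)$ are orthonormal, because an invertible linear substitution multiplies $g$ by a positive constant. Then Ky Fan's minimum principle yields
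\[
g'(t)=-2\sum_{l=1}^k\Real(Au_l(t)|u_l(t))\le-2\sum_{l=1}^k\|u_l(t)\|_V^2\le-2k\bar\lambda_k ,
\]
as claimed. Thus $g(t)\le e^{-2tk\bar\lambda_k}g(0)$, and by density this holds for all $x_1,\dots,x_k\in H_A$.

The operator $T_A(t)$ is compact by Proposition~\ref{prop:tight}. If its $k$th singular value is positive, take for the $x_l$ orthonormal eigenvectors of $T_A(t)^*T_A(t)$ for the $k$ largest eigenvalues. They lie in $H_A$, and we obtain $s_k^{2k}\le(s_1\cdots s_k)^2=g(t)\le e^{-2tk\bar\lambda_k}$.
\end{proof}

Differentiating $\|T_A(r)x\|^2$ for $x\in D(A)$ and then using Fatou's lemma, we see that $A\succeq B$ implies
\begin{equation}\label{eq:energy}
\int_0^\infty\|T_A(r)x\|_V^2\,dr\le\tfrac12\|x\|^2\qquad\text{for all }x\in H .
\end{equation}
This gives regularity only for almost every time, depending on $x$. The decay of the singular values turns it into an estimate at every fixed time.

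\begin{prop}\label{prop:smooth}
Let $0\le\theta\le1$, $t_0>0$ and $\theta/2<\gamma<t_0\beta$. There exists $C=C(B,\theta,\gamma,t_0)$ such that for all $A\succeq B$ and $t\ge t_0$ the operator $T_A(t)$ maps $H$ into $V_\theta$ and
\[
s_k\bigl(B^{\theta/2}T_A(t)\bigr)\le Ck^{-\gamma}\qquad\text{for all }k\in\mathbb N .
\]
\end{prop}

\begin{proof}
We omit the index $A$; no constant below depends on $A$. Since $T(t)=T(t_0)T(t-t_0)$, it suffices to consider $t=t_0$. Write $t_0=s+\delta$ with $s\beta>\gamma$ and $\delta>0$. Then $s\lambda_k\ge\gamma\log k-C$. As $\log k!\ge k\log k-k$, Proposition~\ref{prop:sing} gives $s_k(T(s))\le Ck^{-\gamma}$. Grouping the Schmidt expansion into dyadic blocks, we obtain
\[
T(s)=\sum_{l\ge0}X_l,\qquad\operatorname{rank}X_l\le2^l,\qquad\|X_l\|\le C2^{-l\gamma}.
\]
Summing~\eqref{eq:energy} over the images under $X_l$ of an orthonormal basis yields
\[
\int_0^\delta\|B^{1/2}T(r)X_l\|_2^2\,dr\le\tfrac12\|X_l\|_2^2\le2^{l-1}\|X_l\|^2 .
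\]
Let $q:=2/\theta\in[2,\infty]$. For every operator $Y$ of finite rank with range in $V$ we have
\[
\|B^{\theta/2}Y\|_q\le\|B^{1/2}Y\|_2^{\theta}\,\|Y\|^{1-\theta}.
\]
This follows from the three lines theorem for Schatten classes~\cite[Ch.~2]{Sim}, applied to $z\mapsto B^{z/2}Q_NY$ with spectral projections $Q_N$ of $B$, on letting $N\to\infty$. By Jensen's inequality we conclude that for all $m\ge0$
\begin{equation}\label{eq:mean}
\frac1\delta\int_0^\delta\sum_{l\ge m}\|B^{\theta/2}T(r)X_l\|_q\,dr\le C\sum_{l\ge m}2^{l\theta/2}\|X_l\|\le C2^{-m(\gamma-\theta/2)} .
\end{equation}

Now observe that
\[
T(t_0)=\sum_{l\ge0}T(r)X_lT(\delta-r)\qquad\text{for every }r\in[0,\delta].
\]
By~\eqref{eq:mean} this series converges in $\cL_q(H,V_\theta)$ for almost every $r$. Given $m$, choose such an $r$ for which the integrand in~\eqref{eq:mean} does not exceed its mean. Then $B^{\theta/2}T(t_0)=F+Z$, where $\operatorname{rank}F<2^m$ and $\|Z\|_q\le C2^{-m(\gamma-\theta/2)}$. Therefore
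\[
s_{2^{m+1}-1}\bigl(B^{\theta/2}T(t_0)\bigr)\le s_{2^m}(Z)\le2^{-m\theta/2}\|Z\|_q\le C2^{-m\gamma},
\]
and the claim follows by monotonicity of the singular values.
\end{proof}

\section{Convergence results}

For a sequence $(A_n)$ in $\cA$ we write $T_n:=T_{A_n}$ and $R_n:=R_{A_n}$. If $A_n=B+in$, then $R_n\to0$, whereas $T_n(t)=e^{-int}e^{-tB}$ keeps oscillating. So we have to observe the resolvents along the whole imaginary axis. The next definition, and the successive extraction in the proof below, are modelled on the profile decompositions of concentration compactness, see~\cite{Ger,Tin}.

\begin{defi}
A \emph{profile system} for $(A_n)$ is an at most countable, possibly empty family of operators $G_k\in\cA$ and real sequences $(\tau_n^k)_n$ such that the spaces $H_k:=H_{G_k}$ are mutually orthogonal and
\begin{enumerate}[(P1)]
\item $R_n(\tau_n^k)\to R_{G_k}$ weakly for every $k$;
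\item $\sup_{\tau\in\R}\|R_n(\tau)x\|\to0$ for every $x$ orthogonal to all $H_k$.
\end{enumerate}
Given such a system, we define the strongly convergent sums
\[
S(t):=\sum_kT_{G_k}(t),\qquad S_n(t):=\sum_ke^{it\tau_n^k}\,T_{G_k}(t).
\]
\end{defi}

Our first theorem does not involve $B$.

\begin{theo}\label{thm:profile}
Let $(A_n)$ be a sequence in $\cA$ such that $T_n(t)$ is compact for all $n$ and all $t>0$. The following are equivalent.
\begin{enumerate}[(a)]
\item The sequence $(A_n)$ is tight.
\item Every subsequence has a further subsequence with a profile system such that $S(t)$ is compact and $\|T_n(t)-S_n(t)\|\to0$ for all $t>0$.
\end{enumerate}
Moreover, for every profile system of a tight sequence and every $t_0>0$, the operator $S(t_0)$ is compact and $\sup_{t\ge t_0}\|T_n(t)-S_n(t)\|\to0$.
\end{theo}

\begin{proof}
We first show that a tight sequence has a subsequence with a profile system. Suppose that for some $k\ge0$ we have found a subsequence along which $R_n(\tau_n^l)\to R_{G_l}$ in norm for $l=1,\dots,k$, with mutually orthogonal spaces $H_l$. Let $\Pi_k$ be the orthogonal projection onto $(H_1\oplus\dots\oplus H_k)^\perp$ and put
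\[
d_k:=\limsup_{n\to\infty}\,\sup_{\tau\in\R}\|R_n(\tau)\Pi_k\| .
\]
If $d_k=0$, we are done. Otherwise, by tightness and Lemma~\ref{lem:closed}, there are a further subsequence, numbers $\tau_n^{k+1}$ and $G_{k+1}\in\cA$ such that $R_n(\tau_n^{k+1})\to R_{G_{k+1}}$ in norm and $\|R_{G_{k+1}}\Pi_k\|=d_k$. For $l\le k$ we have $R_n(\tau_n^l)\Pi_k\to0$ in norm, so the first inequality in~\eqref{eq:resid} forces $|\tau_n^{k+1}-\tau_n^l|\to\infty$. The second one then gives $R_{G_l}R_{G_{k+1}}=0$, i.e., $H_{k+1}\perp H_l$.

If the process does not stop, we pass to a diagonal subsequence. By orthogonality $R_{G_k}\to0$ strongly as $k\to\infty$. These operators lie in a precompact set, so $d_k\le\|R_{G_{k+1}}\|\to0$. If $x$ is orthogonal to all $H_k$, then $\limsup_n\sup_\tau\|R_n(\tau)x\|\le d_k\|x\|$ for every $k$, which proves (P2).

Now consider any profile system. Let $U_n(t)$ be the unitary operator which acts as $e^{-it\tau_n^k}$ on $H_k$ and as the identity on $H_\infty:=(\bigoplus_kH_k)^\perp$. It commutes with all $S(s)$, and
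\begin{equation}\label{eq:Y}
Y_n(t):=T_n(t)U_n(t)-S(t)=\bigl(T_n(t)-S_n(t)\bigr)U_n(t).
\end{equation}
Using orthonormal bases of the spaces $H_k$ and $H_\infty$, we choose the projections $Q_N$ in~\eqref{eq:precompact} so that they commute with all $U_n(t)$.

Assume that $(A_n)$ is tight, so that (P1) holds in norm. We claim that $\sup_{t\ge t_0}\|Y_n(t)x\|\to0$ for all $x\in H$. For $x\in\ran R_{G_k}^2$ this follows from Lemma~\ref{lem:TK}, applied to $G_k$ and $A_n+i\tau_n^k$. For $x\in H_\infty$ it follows from (P2) and Lemma~\ref{lem:key}, in which $\eta$ can be made arbitrarily small with $Q$ independent of $n$. These vectors span a dense subspace, which proves the claim. By Proposition~\ref{prop:tight},
\[
\eps_N:=\sup_{n,\;t\ge t_0}\|T_n(t)U_n(t)(I-Q_N)\|=\sup_{n,\;t\ge t_0}\|T_n(t)(I-Q_N)\|\to0 .
\]
In the strong limit we obtain $\|S(t)(I-Q_N)\|\le\eps_N$ for $t\ge t_0$. Thus $S(t)$ is compact, and $\|Y_n(t)\|\le\|Y_n(t)Q_N\|+2\eps_N$. This proves the last assertion of the theorem, and hence that (a) implies (b).

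Conversely, if $S(t)$ is compact, then the operators $S_n(t)=S(t)U_n(t)^*$ form a precompact set by our choice of $Q_N$. So under (b) every subsequence of $(T_n(t))_n$ has a norm convergent subsequence. Now (a) follows from Proposition~\ref{prop:tight}.
\end{proof}

We come to the main result.

\begin{theo}\label{thm:main}
Let $A_n\succeq B$ for all $n$. Then some subsequence of $(A_n)$ has a profile system. For any profile system of any such sequence we have $G_k\succeq B$ for all $k$, and
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\,\sup_{t\ge t_0}\Bigl\|T_n(t)-\sum_ke^{it\tau_n^k}\,T_{G_k}(t)\Bigr\|_{\cL_p(H,V_\theta)}=0
\end{equation}
holds in each of the following cases, where $t_0>0$ and $0<p\le\infty$:
\begin{enumerate}[(i)]
\item $\theta=0$ and $e^{-t_0B}\in\cL_p(H)$;
\item $0<\theta<1$ and $t_0\beta>\max\{1/p,\theta/2\}$;
\item $\theta=1$, $t_0\beta>\max\{1/p,1/2\}$, and $R_n(\tau_n^k)x\to R_{G_k}x$ in $V$ for all $k$ and all $x\in H$.
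\end{enumerate}
In particular, if $(e^{-tB})$ is Gibbs, then~\eqref{eq:main} holds for all $t_0>0$, $p>0$ and $\theta\in[0,1)$.
\end{theo}

\begin{proof}
The sequence is tight by Proposition~\ref{prop:tight}, so Theorem~\ref{thm:profile} provides the subsequence. Lemma~\ref{lem:closed} gives $G_k\succeq B$. By~\eqref{eq:Y} we have to show that $\sup_{t\ge t_0}\|B^{\theta/2}Y_n(t)\|_p\to0$. We already know that $\|Y_n(t)\|\to0$ uniformly for $t$ bounded away from zero.

The bounds of Propositions~\ref{prop:sing} and~\ref{prop:smooth} hold for $T_n(t)U_n(t)$, and hence for the norm limit $S(t)$. For the second bound, multiply from the left by a spectral projection $Q_N$ of $B$, let $n\to\infty$, and then let $N\to\infty$.

(i) We may assume that $p<\infty$. For $t\ge t_0$ we have
\[
s_{2k}(Y_n(t))\le s_{2k-1}(Y_n(t))\le\min\bigl\{\|Y_n(t)\|,\,2e^{-t_0\bar\lambda_k}\bigr\}.
\]
Carleman's inequality $\sum_k(c_1\cdots c_k)^{1/k}\le e\sum_kc_k$ shows that
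\[
\sum_ke^{-pt_0\bar\lambda_k}\le e\,\|e^{-t_0B}\|_p^p<\infty .
\]
The claim follows by dominated convergence for series.

(ii) Choose $\theta'\in(\theta,1]$ and $\gamma$ with $\max\{1/p,\theta'/2\}<\gamma<t_0\beta$. By Proposition~\ref{prop:smooth} and the moment inequality,
\[
\|B^{\theta/2}Y_n(t)\|\le\|B^{\theta'/2}Y_n(t)\|^{\theta/\theta'}\,\|Y_n(t)\|^{1-\theta/\theta'}\to0
\]
uniformly for $t\ge t_0$. Since also $s_{2k-1}(B^{\theta/2}Y_n(t))\le2Ck^{-\gamma}$, we conclude as in (i).

(iii) As in (ii), it suffices to prove that $Y_n(t)\to0$ in $\cL(H,V)$ uniformly for $t\ge t_0$. Fix $s<t_0$ with $s\beta>1/2$. By Proposition~\ref{prop:smooth}, the operators $T_n(s)$ and $Y_n(s)$ are uniformly bounded in $\cL(H,V)$. In the identity
\[
Y_n(t)=T_n(s)Y_n(t-s)U_n(s)+Y_n(s)S(t_0-s)S(t-t_0)
\]
the first term thus tends to zero in $\cL(H,V)$, uniformly for $t\ge t_0$. The operator $S(t_0-s)$ is compact with range in $\bigoplus_kH_k$. So for the second term we only need that $Y_n(s)x\to0$ in $V$ for all $x$ in a total subset of $\bigoplus_kH_k$.

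Put $\rho_n:=R_n(\tau_n^k)$ and $\rho:=R_{G_k}$, and take $x=\rho y$ with $y\in H_k$. Since $\rho_n$ commutes with $T_n(s)$,
\[
T_n(s)U_n(s)x=e^{-is\tau_n^k}\,T_n(s)(\rho-\rho_n)y+\rho_nT_n(s)U_n(s)y .
\]
The first summand tends to zero in $V$. Moreover, $\|\rho_n\|_{\cL(H,V)}\le1$ by~\eqref{eq:Rdom}, and $T_n(s)U_n(s)y\to S(s)y$ in $H$. By assumption the second summand therefore tends to $\rho S(s)y=S(s)x$ in $V$.
\end{proof}

The case of a single profile is a dominated convergence theorem.

\begin{cor}\label{cor:dom}
Let $A_n\succeq B$ for all $n$, let $A\in\cA$, and assume that $R_n\to R_A$ weakly. Assume that $A$ is densely defined in $H$, or that
\begin{equation}\label{eq:noescape}
R_n(\sigma_n)\to0\text{ weakly whenever }|\sigma_n|\to\infty .
\end{equation}
Then
\[
\lim_{n\to\infty}\,\sup_{t\ge t_0}\|T_n(t)-T_A(t)\|_{\cL_p(H,V_\theta)}=0
\]
in each of the cases (i)--(iii) of Theorem~\ref{thm:main}, where the last condition in (iii) now means that $R_nx\to R_Ax$ in $V$ for all $x\in H$.
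\end{cor}

\begin{proof}
We check that $G_1:=A$ and $\tau_n^1:=0$ form a profile system. If $H_A=H$, then (P2) is void. Otherwise let $x\perp H_A$. By tightness $R_nx\to0$, so by~\eqref{eq:resid} we have $R_n(\tau)x\to0$ uniformly for $\tau$ in bounded sets. If $|\sigma_n|\to\infty$, then $R_n(\sigma_n)x\to0$ by~\eqref{eq:noescape} and tightness. Together these facts give (P2).
\end{proof}

Target spaces which are unrelated to $B$ can be treated by the interpolation argument of~\cite[Thm.~3.7]{MN}.

\begin{cor}\label{cor:target}
In the situation of Corollary~\ref{cor:dom} let $(e^{-tB})$ be Gibbs. Let $\tilde H$ be a Hilbert space continuously embedded into $H$ such that $\sup_n\|T_n(t)\|_{\cL(H,\tilde H)}<\infty$ for every $t>0$. Then $T_n(t)\to T_A(t)$ in $\cL_p(H,[H,\tilde H]_\theta)$ for all $t>0$, $p>0$ and $\theta\in(0,1)$.
\end{cor}

\begin{proof}
By weak compactness $T_A(t)\in\cL(H,\tilde H)$. The differences $D_n(t):=T_n(t)-T_A(t)$ are bounded in $\cL(H,\tilde H)$ and tend to zero in $\cL_p(H)$. Hence they tend to zero in $\cL(H,[H,\tilde H]_\theta)$. Since $(T_n(t))_n$ is bounded in $\cL_p(H)$, the claim follows from
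\begin{equation}\label{eq:double}
D_n(2t)=D_n(t)T_n(t)+T_A(t)D_n(t)
\end{equation}
and the ideal property.
\end{proof}

\begin{rems}
\begin{enumerate}[(1)]
\item The hypothesis on $\tilde H$ holds if the $A_n$ are uniformly m-sectorial and $D(A_n^k)$ embeds uniformly into $\tilde H$ for some $k$. Thus Corollaries~\ref{cor:dom} and~\ref{cor:target} contain~\cite[Thm.~3.5 and Cor.~3.8]{MN}.

\item Condition~\eqref{eq:noescape} holds whenever the $A_n$ share a sector. It is also necessary. Indeed, if $T_n(t)\to T_A(t)$ strongly for all $t>0$, then $R_n(\tau)x\to R_A(\tau)x$ uniformly in $\tau$, and the Riemann--Lebesgue lemma applies.

\item The condition at the endpoint $\theta=1$ is necessary as well: if $T_n(t)\to T_A(t)$ in $\cL(H,V)$ for all $t>0$, then $R_nx\to R_Ax$ in $V$. To see this, write $R_nx=\int_0^\delta T_n(r)x\,dr+T_n(\delta)R_nx$, and likewise for $A$. By~\eqref{eq:energy} the integrals have $V$-norm at most $\sqrt{\delta/2}\,\|x\|$.

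\item There is also a criterion without domination. Let $A_n,A\in\cA$, where $A$ is densely defined and all $T_n(t)$, $t>0$, are of trace class. Then $T_n(t)\to T_A(t)$ in $\cL_1(H)$ for all $t>0$ if and only if $R_n\to R_A$ weakly, $(A_n)$ is tight, and $\sup_n\|T_n(t)\|_1<\infty$ for all $t>0$. Necessity follows from Proposition~\ref{prop:tight}, and sufficiency from Theorem~\ref{thm:profile} and~\eqref{eq:double}.
\end{enumerate}
\end{rems}

We next give a rate of convergence. The additional assumptions concern only the limit.

\begin{theo}\label{thm:rate}
Let $(e^{-tB})$ be Gibbs. Let $A\succeq B$ be densely defined and m-sectorial, and assume that for some $M\ge0$ and $\eta\in(0,1)$
\begin{equation}\label{eq:ellip}
\|x\|\le M\|x\|_V^{1-\eta}\|A^{-1}x\|^\eta\qquad\text{for all }x\in V .
\end{equation}
Then for all $t>0$ and $p>0$ there exists $C\ge0$ such that
\[
\|T_{\tilde A}(t)-e^{-tA}\|_p\le C\,\|R_{\tilde A}-A^{-1}\|\qquad\text{for all }\tilde A\succeq B .
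\]
Condition~\eqref{eq:ellip} holds with $\eta=1/3$ if $A$ is associated with a bounded form on $V$.
\end{theo}

\begin{proof}
We use the notation of Lemma~\ref{lem:TK} and its proof; note that $\eps\le2$. Applying~\eqref{eq:ellip} to $x$ and to $Rx$, and using $\|Rx\|_V\le\|x\|_V$, we obtain
\[
\|x\|\le M^{1+\eta}\|x\|_V^{1-\eta^2}\|R^2x\|^{\eta^2}\qquad\text{for all }x\in V .
\]
Take $x=D(t)y$ with $\|y\|=1$. Proposition~\ref{prop:smooth} and Lemma~\ref{lem:TK} then give $\|D(t)\|\le C_t\eps^{\eta^2}$ for every $t>0$, with $C_t$ independent of $\tilde A$.

This estimate improves itself. Since $A^2T(t)$ is bounded, Lemma~\ref{lem:TK} shows that $D(t)T(t)$ and $T(t)D(t)$ have norm at most $2\eps\|A^2T(t)\|$. From $D(2t)=D(t)^2+D(t)T(t)+T(t)D(t)$ we get
\[
\|D(2t)\|\le\|D(t)\|^2+C_t\eps .
\]
So if the exponent $\alpha$ is admissible for all $t>0$, then so is $\min\{2\alpha,1\}$. After finitely many steps we reach $\|D(t)\|\le C_t\eps$. The bound in $\cL_p$ follows as in~\eqref{eq:double}, because $\|\tilde T(t)\|_p$ is bounded independently of $\tilde A$ by Proposition~\ref{prop:smooth}.

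Finally, let $A$ be associated with a form $a$ on $V$ with bound $c$. For $x\in V$ we have $\|x\|^2=a(Rx,x)\le c\|Rx\|_V\|x\|_V$, and $\|Rx\|_V^2\le\|x\|\|Rx\|$ by~\eqref{eq:Rdom}. Hence $\|x\|^3\le c^2\|x\|_V^2\|Rx\|$.
\end{proof}

The example $\tilde A=A+\delta$, $\delta\downarrow0$, shows that the linear rate is optimal. We now show that the restrictions on the exponents in Theorem~\ref{thm:main} are needed, already for a single profile.

\begin{prop}\label{prop:sharp}
Let $t>0$ and $0<p\le\infty$. In each of the following cases there are densely defined m-sectorial operators $A_n,A\succeq B$ such that $R_n\to R_A$ in norm, but $T_n(t)-T_A(t)$ does not tend to zero in $\cL_p(H,V_\theta)$:
\begin{enumerate}[(1)]
\item $\theta\ge0$ and $e^{-tB}\notin\cL_p(H)$;
\item $\lambda_k=1+\beta\log k$ with $0<\beta<\infty$, and $t\beta\le\theta/2$;
\item $\theta>1$;
\item $\theta=1$.
\end{enumerate}
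In (1)--(3) we even have $R_nx\to R_Ax$ in $V$ for all $x\in H$. In (4) the operators are self-adjoint.
\end{prop}

\begin{proof}
(1) Take $A_n:=B+1/n$ and $A:=B$.

For (2) and (3) we use a common construction. Let $E_n$ be spanned by finitely many $e_k$ with $k>n$, among them $e_N$, and let $(v_l)$ be an orthonormal basis of $E_n$. Put $A:=B$ and $A_n:=B+i\kappa\sum_ll\,(\cdot|v_l)v_l$, where $\kappa>0$ will depend on $n$. Then $A_n\succeq B$ and $R_ne_k=B^{-1}e_k$ for $k\le n$. Hence $R_nx\to B^{-1}x$ in $V$ for all $x$, and $R_n\to B^{-1}$ in norm by Lemma~\ref{lem:closed}.

The space $E_n$ reduces $A_n$. By first order perturbation theory, as $\kappa\to\infty$ the eigenvalues of $A_n|_{E_n}$ are $i\kappa l+\|v_l\|_V^2+o(1)$, with eigenprojections $(\cdot|v_l)v_l+o(1)$. So we can choose $\kappa$ such that
\begin{equation}\label{eq:lower}
\|B^{\theta/2}T_n(t)|_{E_n}\|^2\ge\lambda_N^\theta\|T_n(t)^*e_N\|^2\ge\frac{\lambda_N^\theta}2\sum_le^{-2t\|v_l\|_V^2}|(e_N|v_l)|^2 .
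\end{equation}
Since $\|B^{\theta/2}e^{-tB}|_{E_n}\|\to0$, it suffices to keep the right hand side away from zero.

(2) For large $n$ pick $N\ge2n$ with $n\le\lambda_N\le2n$. Let $E_n$ be spanned by the $n$ vectors $e_{n+1},\dots,e_{2n-1},e_N$, and let $(v_l)$ be the discrete Fourier basis. All its coordinates have modulus $n^{-1/2}$, so $\|v_l\|_V^2\le\lambda_{2n}+2$. The right hand side of~\eqref{eq:lower} is thus at least $cn^{\theta-2t\beta}\ge c$ for some $c>0$.

(3) Let $E_n$ be spanned by $e_{n+1}$ and $e_N$, and let $v_1:=(1-\lambda_N^{-1})^{1/2}e_{n+1}+\lambda_N^{-1/2}e_N$. The right hand side of~\eqref{eq:lower} is at least $\frac12\lambda_N^{\theta-1}e^{-2t(\lambda_{n+1}+1)}$, which exceeds $1$ for large $N$.

(4) For $n\ge2$ let $c_n:=(1-\lambda_n^{-1})^{1/2}$ and
\[
v_n:=c_ne_1+\lambda_n^{-1/2}e_n,\qquad w_n:=-\lambda_n^{-1/2}e_1+c_ne_n .
\]
Define $A_nv_n:=2\|v_n\|_V^2v_n$, $A_nw_n:=2\|w_n\|_V^2w_n$, and $A_n:=B$ on $\{e_1,e_n\}^\perp$. Then $A_n\succeq B$, because $\|x+y\|_V^2\le2\|x\|_V^2+2\|y\|_V^2$. We have $\|v_n\|_V^2\to\lambda_1+1$ and $\|w_n\|_V\to\infty$. Hence $R_n\to R_A$, where $Ae_1:=2(\lambda_1+1)e_1$ and $A:=B$ on $\{e_1\}^\perp$. But $(B^{1/2}T_n(t)e_1|e_n)\to e^{-2t(\lambda_1+1)}$, whereas $(B^{1/2}T_A(t)e_1|e_n)=0$.
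\end{proof}

\begin{rem}
Thus condition (i) of Theorem~\ref{thm:main} is necessary for every $B$, and for every Gibbs generator the theorem gives the exact range of exponents. For $\lambda_k=1+\beta\log k$, parts (1) and (2) show that the strict inequalities for $t_0\beta$ in (ii) and (iii) are necessary. For other non-Gibbs operators $B$ and $0<\theta\le1$ we do not determine the exact set of admissible times.
\end{rem}

\section{Applications}

\subsection{Large skew-adjoint perturbations}

Let $L$ be a self-adjoint operator on $H$ with $V\subset D(L)$, so that $L\in\cL(V,H)$. For $\kappa>0$ let $A_\kappa$ be associated with the form
\[
a_\kappa(u,v):=(u|v)_V+i\kappa(Lu|v),\qquad u,v\in V .
\]
Then $A_\kappa\succeq B$, but there is no common sector unless $L=0$. For $\mu\in\R$ let $W_\mu:=V\cap\ker(L-\mu)$. Let $B_\mu$ be the self-adjoint operator in the closure of $W_\mu$ in $H$ that is associated with the restriction of $(\cdot|\cdot)_V$ to $W_\mu$. The spaces $W_\mu$ are mutually orthogonal in $H$, so at most countably many of them are non-trivial.

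\begin{theo}\label{thm:drift}
For every $t_0>0$ we have
\[
\lim_{\kappa\to\infty}\Bigl(e^{-tA_\kappa}-\sum_\mu e^{-it\kappa\mu}\,T_{B_\mu}(t)\Bigr)=0\qquad\text{in }\cL(H),
\]
uniformly for $t\ge t_0$. If $(e^{-tB})$ is Gibbs, the same holds in $\cL_p(H,V)$ for every $p>0$.
\end{theo}

\begin{proof}
Let $\kappa_n\to\infty$. We show that the operators $B_\mu$ and the sequences $(-\kappa_n\mu)_n$ form a profile system for $(A_{\kappa_n})$ which satisfies the last condition in Theorem~\ref{thm:main}(iii).

Let $f\in H$, $\sigma_n\in\R$ and $u_n:=(A_{\kappa_n}+i\sigma_n)^{-1}f$. Then $\|u_n\|_V\le\|f\|$ and
\begin{equation}\label{eq:drift}
(u_n|v)_V+i\kappa_n(Lu_n|v)+i\sigma_n(u_n|v)=(f|v)\qquad\text{for all }v\in V .
\end{equation}
Every subsequence has a further subsequence along which $-\sigma_n/\kappa_n\to\mu\in[-\infty,\infty]$ and $u_n\to u$ weakly in $V$, hence strongly in $H$. If $\mu$ is infinite, dividing~\eqref{eq:drift} by $\sigma_n$ gives $u=0$. If $\mu$ is finite, dividing by $\kappa_n$ gives $u\in W_\mu$, and~\eqref{eq:drift} yields
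\begin{equation}\label{eq:drift2}
(u_n|v)_V+i(\kappa_n\mu+\sigma_n)(u_n|v)=(f|v)\qquad\text{for all }v\in W_\mu .
\end{equation}

Suppose that $f$ is orthogonal to all $W_\mu$ and that $u\ne0$. Taking $v=u$ in~\eqref{eq:drift2}, we see that $(u_n|u)_V/(u_n|u)$ is purely imaginary for large $n$. But this quotient tends to $\|u\|_V^2/\|u\|^2>0$, a contradiction. Hence $u=0$, and (P2) follows since $(\sigma_n)$ was arbitrary.

Now let $f$ be arbitrary and $\sigma_n=-\kappa_n\mu$. Then~\eqref{eq:drift2} shows that $u=R_{B_\mu}f$. Moreover, $\|u_n\|_V^2=\Real(f|u_n)\to\Real(f|u)=\|u\|_V^2$. So the whole sequence $(u_n)$ converges to $R_{B_\mu}f$ in $V$.
\end{proof}

\begin{rem}
The main example is $B=1-\Delta$ and $iL=w\cdot\nabla$ on a closed Riemannian manifold, where $w$ is a smooth divergence-free vector field. The asymptotic formula then holds in trace norm from $L^2$ to $H^1$.

In general, Theorem~\ref{thm:drift} gives $s_k(e^{-tA_\kappa})\to e^{-t\nu_k}$ for every $k$, where $\nu_1\le\nu_2\le\dots$ are the eigenvalues of $\bigoplus_\mu B_\mu$, continued by $\infty$ if there are only finitely many. In particular, $\|e^{-tA_\kappa}\|\to0$ if and only if $L$ has no eigenvector in $V$, which is the criterion of~\cite{CKRZ}. The limit of the spectral gap under a growing drift was determined in~\cite{FHPS}. The profile $\mu=0$, which is the strong limit of the resolvents, is studied in~\cite{FS}.
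\end{rem}

\subsection{Robin and Dirichlet-to-Neumann operators with complex coefficients}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and let $k_0>0$. For $n\in\mathbb N\cup\{\infty\}$ consider complex coefficients $\alpha_n\in L^\infty(\Omega;\mathbb C^{d\times d})$, $\gamma_n\in L^\infty(\Omega)$ and $h_n\in L^\infty(\partial\Omega)$ such that
\[
\Real(\alpha_n\xi|\xi)\ge k_0|\xi|^2\quad\text{for all }\xi\in\mathbb C^d,\qquad\Real\gamma_n\ge0,\qquad\Real h_n\ge0
\]
almost everywhere. Their $L^\infty$-norms need not be bounded in $n$. On $H^1(\Omega)$ we define
\[
a_n(u,v):=\int_\Omega\alpha_n\nabla u\cdot\overline{\nabla v}+\int_\Omega\gamma_nu\overline v+\int_{\partial\Omega}h_nu\overline v .
\]
If $j$ is the embedding into $L^2(\Omega)$, then $(a_n,j)$ is associated with an elliptic operator $A_n$ with Robin boundary conditions. If $j$ is the trace map into $L^2(\partial\Omega)$, it is associated with a Dirichlet-to-Neumann operator $\Lambda_n$, cf.~\cite{AE}. Trace norm convergence on $L^2(\partial\Omega)$ for self-adjoint operators of the latter kind was considered in~\cite[\S4.4]{MN}.

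\begin{theo}
Assume that $\alpha_n\to\alpha_\infty$ in $L^2(\Omega;\mathbb C^{d\times d})$, that $\gamma_n\to\gamma_\infty$ weakly in $L^2(\Omega)$, and that $h_n\to h_\infty$ weakly in $L^2(\partial\Omega)$. Then for all $t>0$, $p>0$ and $\theta\in[0,1)$
\begin{align*}
\lim_{n\to\infty}e^{-tA_n}&=e^{-tA_\infty}&&\text{in }\cL_p(L^2(\Omega),H^\theta(\Omega)),\\
\lim_{n\to\infty}e^{-t\Lambda_n}&=e^{-t\Lambda_\infty}&&\text{in }\cL_p(L^2(\partial\Omega),H^{\theta/2}(\partial\Omega)).
\end{align*}
\end{theo}

\begin{proof}
For either choice of $j$ the form $b(u,v):=k_0\int_\Omega\nabla u\cdot\overline{\nabla v}+(j(u)|j(v))$ is coercive on $H^1(\Omega)$. Let $B$ be associated with $(b,j)$. Then $V=j(H^1(\Omega))$ and $\|x\|_V^2=\min\{b(u,u):j(u)=x\}$, see the proof of~\cite[Thm.~3.1]{MN}. Hence $V_\theta$ equals $H^\theta(\Omega)$ or $H^{\theta/2}(\partial\Omega)$, respectively. Up to scaling and a shift, $B$ is the Neumann Laplacian or the classical Dirichlet-to-Neumann operator. Both generate Gibbs semigroups; for the latter see~\cite[Thm.~4.7]{MN}. By Remark~\ref{rem:forms}, $A_n+1\succeq B$ or $\Lambda_n+1\succeq B$, respectively. In view of Corollary~\ref{cor:dom} it remains to prove weak convergence of the inverses.

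Given $f\in H$, let $u_n\in H^1(\Omega)$ solve
\[
a_n(u_n,v)+(j(u_n)|j(v))=(f|j(v))\qquad\text{for all }v\in H^1(\Omega).
\]
By coercivity of $b$, the sequence $(u_n)$ is bounded in $H^1(\Omega)$. Let $u$ be the weak limit of a subsequence. Along it, $u_n\to u$ in $L^2(\Omega)$ and in $L^2(\partial\Omega)$. For $v\in C^\infty(\overline\Omega)$ we have $\alpha_n^*\nabla v\to\alpha_\infty^*\nabla v$ in $L^2$, and $u_n\overline v\to u\overline v$ in $L^2(\Omega)$ and in $L^2(\partial\Omega)$. Therefore $a_n(u_n,v)\to a_\infty(u,v)$. By density $u$ solves the equation for $n=\infty$, so $u=u_\infty$. Hence $j(u_n)\to j(u_\infty)$, as required.
\end{proof}

\end{document}
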